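# Sharp rates under the Poincaré cone property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholaquidis, Cuevas and Fraiman showed that the sets with an exterior cone of opening $\rho$ and height $h$ at every boundary point form a Glivenko–Cantelli class. They also bounded the error of the associated hull estimators under additional regularity assumptions. We determine the minimax risk of support estimation over this class, up to factors depending only on the dimension, for every angle $\rho\in(0,\pi]$. With $N=nh^d$ above an explicit threshold, it is
$$\rho^{-d}\{(\pi-\rho)^{1-1/d}N^{-1/d}+N^{-2/(d+1)}\}.$$
The cone-convex hull attains this risk without regularity assumptions, and $\rho$ and $h$ can be chosen from the data. For sets that are cone-convex by complement and $\rho\le\pi/2$, the risk is smaller by the factor $\rho^{1/d}$. We also characterize the distributions for which the Glivenko–Cantelli property holds. For $\rho<\pi$ and any bounded, compactly supported density, we find its exact rate in every dimension $d\ge2$.

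## 1. Introduction

### 1.1. Cone conditions in set estimation: Some history

Cholaquidis, Cuevas and Fraiman [5], hereafter CCF, proposed a uniform exterior cone condition as a substitute for convexity in set estimation. Their main results are the following.

- The cone-convex sets form a Glivenko–Cantelli class for every absolutely continuous distribution (their Theorem 3). No rate is given.
- Their two hull estimators have error in measure $O((\log n/n)^{1/d})$ a.s., if the support is standard and carries little mass near its boundary (their Theorem 6).
- The hull by complement has mean error $O(n^{-1/d})$, if the density is bounded above and below and the inner volume function of the support has a bounded derivative near zero (their Theorem 7).

The mean error of the other hull is not treated there, and no lower bounds are given.

More is known for smaller classes. The minimax rates $n^{-1/d}$ for monotone or Lipschitz boundaries and $n^{-2/(d+1)}$ for convex ones go back to Korostelev, Simar and Tsybakov [8] and Mammen and Tsybakov [10]. Brunel [4] proved a deviation inequality for the convex hull that is uniform over all convex bodies. On the geometric side, Barles, Cardaliaguet, Ley and Monteillet [1, Theorem 5.8] showed that a uniform cone condition bounds the perimeter.

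These works suggest the exponent $1/d$ for fixed $\rho<\pi$ and $h$. They do not say what is paid for allowing sharp inward peaks, or how the convex rate reappears as $\rho\to\pi$. We know of no earlier sharp answer to either question.

### 1.2. The two notions of cone-convexity

Let $d\ge2$ and $\rho\in(0,\pi]$. For a unit vector $\xi$, put
$$\Gamma_\rho(x,\xi)=\{y:\langle y-x,\xi\rangle>\cos(\rho/2)|y-x|\},\qquad \Gamma_{\rho,h}(x,\xi)=\Gamma_\rho(x,\xi)\cap\{y:|y-x|<h\}.$$

**Definition 1** (CCF). A closed set $A$ belongs to $\mathcal C_{\rho,h}$ (it is *cone-convex*) if each $x\in\partial A$ is the vertex of a cone $\Gamma_{\rho,h}(x,\xi)$ disjoint from $A$. It belongs to $\tilde{\mathcal C}_{\rho,h}$ (it is *cone-convex by complement*) if each $x\notin A$ lies in a cone $\Gamma_{\rho,h}(y,\xi)$ disjoint from $A$.

Both classes are invariant under rigid motions and closed under finite intersections. Both contain the closed convex sets and the hypographs of $\cot(\rho/2)$-Lipschitz functions.

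Given a sample $\aleph_n=\{X_1,\dots,X_n\}$, each class has a smallest member containing $\aleph_n$ [5, Proposition 1(b)]. These are the hulls $\mathbb C_{\rho,h}(\aleph_n)$ and $\tilde{\mathbb C}_{\rho,h}(\aleph_n)$.

### 1.3. The results

Our rates are expressed through
$$\psi_\rho(N)=\rho^{-d}\big\{(\pi-\rho)^{1-1/d}N^{-1/d}+N^{-2/(d+1)}\big\},\qquad \tilde\psi_\rho(N)=\rho^{-d+1/d}N^{-1/d}.$$

The main result, Theorem 5, says that the minimax risk over $\mathcal C_{\rho,h}$ is of order $\psi_\rho(nh^d)$ for every $\rho\in(0,\pi]$. Over $\tilde{\mathcal C}_{\rho,h}$ it is of order $\tilde\psi_\rho(nh^d)$ when $\rho\le\pi/2$ or $d=2$. The constants depend only on $d$, and the hulls attain these orders.

The upper bounds, in Theorem 4, need only a bounded density. In that setting they remove the regularity hypotheses of CCF and the logarithm in their almost sure rate. Theorems 2 and 3 give a necessary and sufficient condition for the Glivenko–Cantelli property, and its exact rate.

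### 1.4. Some notation. The organization of this paper

We write $K=[0,1]^d$, $\mu$ for Lebesgue measure and $\delta=\cos(\rho/2)$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. The relation $a\asymp b$ means $cb\le a\le Cb$; for example, $\delta\asymp\pi-\rho$. Both classes are analytic sets in the Fell topology, so the suprema below are universally measurable.

Section 2 bounds the entropy of the classes, and Section 3 shows that they are as large as these bounds allow. Section 4 deals with the Glivenko–Cantelli property and Section 5 with estimation. Section 6 lists what remains open. The constructions behind Proposition 1 are completed in the Appendix.

## 2. The size of the cone-convex classes

In this section $0<h\le1$. The first lemma is a variant of [5, Proposition 1(d)].

**Lemma 1.** *Let $A\in\tilde{\mathcal C}_{\rho,h}$ and $\rho'=\frac14\sin(\rho/2)$. Every point in the closure of $A^c$ is the vertex of a cone of opening $\rho'$ and height $h/4$ disjoint from $A$. In particular, $\tilde{\mathcal C}_{\rho,h}\subset\mathcal C_{\rho',h/4}$.*

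*Proof.* Let $x\in\Gamma=\Gamma_{\rho,h}(y,\xi)\subset A^c$. The convex set $\Gamma$ contains the open balls of radius $\frac h4\sin(\rho/2)$ centered at $y+\frac h4\xi$ and $y+\frac{3h}4\xi$. One of these centers is at distance between $h/4$ and $2h$ from $x$. The convex hull of $x$ and that ball contains the required cone. For points of $\partial A$, pass to a limit of vertices and axes. ∎

**Lemma 2.** *If $A\in\mathcal C_{\rho,h}$ and $0<r\le h$, then $\partial A\cap K$ can be covered by $C\rho^{-d}h^{-1}r^{1-d}$ balls of radius $r$.*

*Proof.* We discretize the axes, as in [1]. Choose at most $C\rho^{1-d}$ unit vectors $\xi_j$ such that every unit vector is within angle $\rho/4$ of one of them. Let $p_j$ be the orthogonal projection onto $\xi_j^\perp$. The sets
$$E_j=\{x\in\partial A:\Gamma_{\rho/2,h}(x,\xi_j)\cap A=\emptyset\}$$
cover $\partial A$. If $x,y\in E_j$ and $|x-y|<h$, neither point lies in the cone of the other, so
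$$|\langle y-x,\xi_j\rangle|\le\cot(\rho/4)\,|p_j(y-x)|.\tag{2.1}$$
Split $K$ into at most $Ch^{-d}$ cubes of diameter less than $h$. By (2.1), the part of $E_j$ in one cube is covered by $C\rho^{-1}(h/r)^{d-1}$ balls of radius $r$. Multiplying the three counts gives the result. ∎

To capture the behavior near $\rho=\pi$ we must count boundary points together with their axes. A *flag* of $A\in\mathcal C_{\rho,h}$ is a pair $(x,\xi)$ with $x\in\partial A\cap K$ and $\Gamma_{\rho,h}(x,\xi)\cap A=\emptyset$. Every flag satisfies
$$\langle y-x,\xi\rangle\le\delta|y-x|+|y-x|^2/h\qquad\text{for all }y\in A.\tag{2.2}$$
This follows from the cone condition if $|y-x|<h$, and from the Cauchy–Schwarz inequality otherwise.

For a dyadic length $\ell\le h$, put $\epsilon=\epsilon(\ell)=\max(\delta,\ell/h)$. Partition $K$ into dyadic cubes $Q$ of side $\ell$. Partition $\mathbb R^d$ into dyadic cubes $R$ with side in $(\epsilon/2,\epsilon]$. We call $Q\times R$ a *cell of level $\ell$*, and say that it is *occupied* if it contains a flag.

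**Lemma 3.** *At most $C\rho^{-d}h^{-1}\ell^{1-d}$ cells of level $\ell$ are occupied.*

*Proof.* We move boundary points along their axes, a device used for convex bodies by Dudley [6]. Let $\lambda=\ell/\epsilon$, so that $\ell\le\lambda\le h$ and $\lambda\delta\le\ell$. Choose one flag $(x,\xi)$ in each occupied cell. Attach to it the tube of points within distance $\ell$ of the segment $\{x+s\xi:\lambda/8\le s\le\lambda/4\}$.

Suppose that the tubes of $(x,\xi)$ and $(y,\eta)$ meet. Then $z=y-x$ can be written as $s\xi-s'\eta+w$, with $s,s'\in[\lambda/8,\lambda/4]$ and $|w|\le2\ell$. Applying (2.2) to both flags,
$$|z|^2=s\langle z,\xi\rangle+s'\langle-z,\eta\rangle+\langle z,w\rangle\le\frac\lambda2\Big(\delta|z|+\frac{|z|^2}h\Big)+2\ell|z|\le\frac{|z|^2}2+\frac52\ell|z|.$$
Hence $|z|\le5\ell$ and $|s\xi-s'\eta|\le7\ell$. It follows that $|s-s'|\le7\ell$ and $|\xi-\eta|\le14\ell/s\le112\epsilon$. Thus each tube meets at most $C$ others.

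Each tube has volume at least $c\lambda\ell^{d-1}$ and lies within distance $2\lambda$ of $\partial A\cap K$. By Lemma 2 with $r=\lambda$, their union has volume at most $C\rho^{-d}\lambda/h$. Comparing volumes proves the lemma. ∎

A *bracket* is a pair of Borel sets $A^-\subset A^+\subset K$. Its *width* is $\mu(A^+\setminus A^-)$, and it *covers* $A$ if $A^-\subset A\cap K\subset A^+$.

**Theorem 1.** *Let $0<t\le1$.*

*(a) The class $\mathcal C_{\rho,h}$ is covered by $e^{CH(t)}$ brackets of width at most $CV(t)$, where*
$$H(t)=\rho^{-d}h^{-d}t^{1-d},\qquad V(t)=\rho^{-d}\,t\max(\delta,t).$$

*(b) The same holds for $\tilde{\mathcal C}_{\rho,h}$ with*
$$\tilde H(t)=\rho^{2-2d}h^{-d}t^{1-d},\qquad \tilde V(t)=\rho^{1-d}t.$$

*Proof.* (a) Fix a unit vector $\xi_R$ in each cube $R$ that meets the unit sphere. For an occupied cell of level $\ell$, let the *offset* $a(Q,R)$ be the least multiple of $\epsilon\ell$ that is at least $\sup_{y\in A\cap Q}\langle y,\xi_R\rangle$.

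If $(x,\xi)$ is a flag in this cell and $y\in A\cap Q$, then (2.2) and $|\xi-\xi_R|\le\sqrt d\,\epsilon$ give $\langle y-x,\xi_R\rangle\le3d\epsilon\ell$. So, with $L=3d+1$,
$$a(Q,R)-L\epsilon\ell\le\langle x,\xi_R\rangle\le a(Q,R).\tag{2.3}$$
The *slab* of the cell is the set of all $x\in Q$ satisfying (2.3). The *core* of $Q$ is
$$\{y\in Q:\langle y,\xi_R\rangle<a(Q,R)-L\epsilon\ell\ \text{ for every occupied cell }Q\times R\}.$$
The core is convex, and by (2.3) it misses $\partial A$. It therefore lies either in $A$ or in $A^c$, and we record which by one bit.

Let $A^-$ be the union of the cores contained in $A$, and let $A^+$ be the union of $A^-$ and all slabs. By the definition of the offsets, a point of $A\cap Q$ outside the core lies in a slab. So this bracket covers $A$. For $th/2<\ell\le th$, Lemma 3 bounds its width by $CH(t)\epsilon\ell^d\le CV(t)$.

The bracket is determined by the occupied cells, their offsets and the bits. We count these data level by level. At the top level, where $h/2<\ell\le h$, we have $\epsilon>1/2$. There are then at most $C$ possibilities for each of at most $Ch^{-d}$ cubes $Q$.

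Suppose that the data of level $2\ell$ are known. Since $\epsilon(\ell)\le\epsilon(2\ell)\le2\epsilon(\ell)$, each occupied cell $Q\times R$ of level $\ell$ is one of at most $4^d$ children of an occupied cell $Q'\times R'$. Take a flag $(x,\xi)$ in the child, and let $q$ be the center of $Q$. Then
$$\langle x,\xi_R\rangle=\langle x,\xi_{R'}\rangle+\langle q,\xi_R-\xi_{R'}\rangle+\langle x-q,\xi_R-\xi_{R'}\rangle.$$
The last term is at most $C\epsilon\ell$ in absolute value. By (2.3) at both levels,
$$|a(Q,R)-a(Q',R')-\langle q,\xi_R-\xi_{R'}\rangle|\le C\epsilon\ell.$$
Thus the new offset has at most $C$ possible values. New bits are needed only inside cubes $Q'$ that carry an occupied cell; the other bits are inherited.

By Lemma 3, the passage to level $\ell$ involves at most $\exp(C\rho^{-d}h^{-1}\ell^{1-d})$ choices. Summing the geometric series of exponents proves (a).

(b) Let $\rho'$ be as in Lemma 1 and $\kappa=\cot(\rho'/4)\asymp1/\rho$. Choose at most $C\rho^{1-d}$ directions $\xi_j$ as in Lemma 2, now with angular precision $\rho'/4$. Split $K$ into at most $Ch^{-d}$ cubes $Q$ of diameter less than $h/4$. Fix one of them and place the origin in it.

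By Lemma 1, $Q\setminus A$ is the union of the sets
$$U_j=\{x\in Q\setminus A:\Gamma_{\rho'/2}(x,\xi_j)\cap A\cap Q=\emptyset\}.$$
For $u\in\xi_j^\perp$, let $g_j(u)$ be the truncation to $[-h,h]$ of
$$\inf_{x\in U_j}\{\langle x,\xi_j\rangle+\kappa|u-p_jx|\}.$$
Then $g_j$ is $\kappa$-Lipschitz, and inside $Q$ we have
$$\bigcap_j\{y:\langle y,\xi_j\rangle<g_j(p_jy)\}\ \subset\ A\ \subset\ \bigcap_j\{y:\langle y,\xi_j\rangle\le g_j(p_jy)\}.$$

Round $g_j$ to multiples of $th$ on a grid of mesh $th/\kappa$ in a cube of side $h$ containing $p_jQ$. The first value has at most $C/t$ possibilities, and each further value at most $C$ given a neighbor. So there are at most $\exp(C(\rho t)^{1-d})$ outcomes, and each determines $g_j$ on $p_jQ$ within $Cth$. This gives a bracket of width $Cth^d$ for the $j$th hypograph in $Q$. Intersecting over $j$ and taking the union over $Q$ proves (b). ∎

**Remark 1.** For $\rho=\pi$, part (a) contains the classical entropy bound for convex sets [3].

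We shall use Theorem 1 at the scale where entropy and width balance. Given $n,M\ge1$, let $N=nMh^d$ and
$$t_*=\min\{(\delta N)^{-1/d},N^{-1/(d+1)}\},\qquad \tilde t_*=(\rho^{d-1}N)^{-1/d}.$$
Direct substitution gives
$$\frac{H(t_*)}n=MV(t_*)\asymp M\psi_\rho(N),\qquad \frac{\tilde H(\tilde t_*)}n=M\tilde V(\tilde t_*)=M\tilde\psi_\rho(N).\tag{2.4}$$
If $t_*>1$ then $\psi_\rho(N)\ge c$, and if $\tilde t_*>1$ then $\tilde\psi_\rho(N)\ge c$.

## 3. Cone-convex sets with many removable pieces

**Definition 2.** A *switching family* for a class $\mathcal A$ consists of disjoint Borel sets $T_0,T_1,\dots,T_m$ such that
$$S_I=T_0\cup\bigcup_{i\in I}T_i\in\mathcal A\qquad\text{for every }I\subset\{1,\dots,m\}.$$
Its *mesh* is $\max_{i\ge1}\mu(T_i)$, and its *weight* is $\sum_{i\ge1}\mu(T_i)$.

All our sharp lower bounds hold under the condition
$$0<h\le1/20,\qquad N=nh^d\ge\exp(C_0\rho^{-d}),\tag{3.1}$$
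where $C_0$ is a sufficiently large constant depending only on $d$. When $\rho$ is bounded away from zero, the second requirement only asks that $N$ exceed a constant.

**Proposition 1.** *Assume (3.1). Each of the two classes has a switching family in $K$ with $\mu(T_0)\ge1/2$ and mesh at most $1/(8n)$, whose weight is at least*

*(a) $c\,\psi_\rho(N)$ for $\mathcal C_{\rho,h}$;*

*(b) $c\,\rho^{1/d}\psi_\rho(N)$ for $\tilde{\mathcal C}_{\rho,h}$, and at least $c\,\tilde\psi_\rho(N)$ if $\rho\le\pi/2$ or $d=2$.*

The proof is in the Appendix. The difficult case is that of small $\rho$. In Lemma 2 we added the contributions of about $\rho^{1-d}$ directions. One might expect this to be wasteful, since the pieces of boundary obstruct each other's cones.

The next lemma shows that it is not. We stack about $\rho^{1-d}$ perforated plates so that every point of every plate sees out through holes in all the plates above it. The idea of using successive scales in this way is borrowed from Nikodym's linearly accessible sets [11] and Plakhov's hierarchical packings of hollows [12]. Put $K^*=[-1,2]^d$.

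**Lemma 4.** *There is $\rho_0=\rho_0(d)>0$ with the following property. If $\rho\le\rho_0$ and $0<D\le\exp(-C\rho^{-d})$, then $K^*$ contains at least $c(\rho D)^{1-d}$ disjoint closed balls $B$ of radius $D$, each with two unit vectors $\theta_B,\theta_B'$, such that:*

*(i) the sine of the angle between $\theta_B$ and $\theta'_B$ is at least $c$;*

*(ii) for every $x\in B$, the infinite cones $\Gamma_\rho(x,\theta_B)$ and $\Gamma_\rho(x,\theta_B')$ meet none of the other balls.*

*Proof.* Let $r_k=\rho^k$. Let $W_k$ be the set of points of $\mathbb R^{d-1}$ within distance $L\rho r_k$ of the lattice $r_k\mathbb Z^{d-1}$, where $L=L(d)$ is fixed below. Define
$$F_k=[0,1]^{d-1}\setminus\bigcup_{1\le j<k}W_j.$$
Each $W_j$ removes $(d-1)$-dimensional measure at most $C(L\rho)^{d-1}$. So $F_k$ has measure at least $1/2$ for all $k\le m=\lfloor c\rho^{1-d}\rfloor$. The $k$th *plate* is $F_k\times\{-r_k\}$.

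Let $x=(u,-r_k)$ be a point of this plate. Take a point $p\in r_k\mathbb Z^{d-1}$ nearest to $u$, and put $w=(p-u)/r_k$, so that $|w|\le\sqrt d$. Let $\theta$ and $\theta'$ be the directions of $(w,1)$ and $(w+e_1,1)$. They satisfy (i).

For $\rho_0$ small, any direction within angle $\rho$ of $\theta$ is that of a vector $(\bar w,1)$ with $|\bar w-w|\le C\rho$. The ray from $x$ in this direction goes upward, so it cannot meet a lower plate. It reaches the height $-r_j$, $j>k$, over the point $u+(r_k-r_j)\bar w$. The distance from this point to $p$ is at most
$$r_k|\bar w-w|+r_j|\bar w|\le L\rho r_k,$$
for a suitable $L$. The point thus lies in $W_k$, and hence not in $F_j$. The same holds for $\theta'$, with $p+r_ke_1$ in place of $p$. We have shown that, for $y$ on any other plate, $y-x$ makes an angle at least $\rho$ with both $\theta$ and $\theta'$.

The assumption on $D$ ensures $D\le\rho^{m+2}$. On each plate take a maximal $L'D$-separated set, with $L'=L'(d)$ large, and center the balls at these points. This gives at least $cmD^{1-d}$ disjoint balls.

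Let $x'$ and $y'$ lie in the balls centered at $x\ne y$. If $x$ and $y$ are on the same plate, the direction of $y'-x'$ has last coordinate at most $2/(L'-2)$. All directions in the two cones have last coordinate at least $c$, so (ii) holds for large $L'$.

If they are on different plates, then $|y-x|\ge\rho^m$. Replacing $y-x$ by $y'-x'$ changes its direction by at most $\arcsin(2\rho^2)<\rho/2$, and (ii) holds again. ∎

## 4. The Glivenko–Cantelli property

Let $X_1,X_2,\dots$ be i.i.d. with law $P$ and empirical measure $\mathbb P_n$. Write
$$\Delta_n(\mathcal A)=\sup_{A\in\mathcal A}|\mathbb P_n(A)-P(A)|.$$
The class $\mathcal A$ is $P$-Glivenko–Cantelli ($P$-GC) if $\Delta_n(\mathcal A)\to0$ a.s.

### 4.1. A necessary and sufficient condition

**Theorem 2.** *Let $P$ be any Borel probability measure on $\mathbb R^d$, and let $P_c$ be its nonatomic part.*

*(a) The class $\mathcal C_{\rho,h}$ is $P$-GC if and only if $P_c(\partial A)=0$ for every $A\in\mathcal C_{\rho,h}$.*

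*(b) The classes $\mathcal C_{\rho,h}$ are $P$-GC for all $\rho$ and $h$ if and only if $P_c$ vanishes on the graph of every Lipschitz function over a hyperplane. The same is true of the classes $\tilde{\mathcal C}_{\rho,h}$.*

*Proof.* (a) Suppose $P_c(\partial A)>0$. Let $F_n$ consist of the sample points in $\partial A$ that are not atoms of $P$. Then $F_n\in\mathcal C_{\rho,h}$ and $P(F_n)=0$, while $\mathbb P_n(F_n)\to P_c(\partial A)$ a.s. So the class is not $P$-GC.

For the converse we use compactness, as do CCF, following Billingsley and Topsøe [2]. We claim that, for every bounded cube $B$,
$$\sup_{A\in\mathcal C_{\rho,h}}P_c\{x\in B:\operatorname{dist}(x,\partial A)\le r\}\to0\qquad(r\to0).$$
Otherwise there are sets $A_k$ and radii $r_k\to0$ for which these masses stay above some $\eta>0$. For a larger closed cube $B'$, a subsequence of $\partial A_k\cap B'$ converges in Hausdorff distance to a compact set $E$, and $P_c(E)\ge\eta$. Taking limits of vertices and axes, every point of $E$ is the vertex of an open $(\rho,h)$-cone disjoint from $E$. Thus $E\in\mathcal C_{\rho,h}$ and $E=\partial E$, a contradiction.

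By the claim, inner and outer approximations on a fine grid in a large cube give finitely many brackets of arbitrarily small $P_c$-mass. The strong law then gives uniform convergence off the set of atoms. On that countable set, $\mathbb P_n\to P$ in total variation a.s.

(b) By (2.1), each $\partial A$ lies in countably many Lipschitz graphs. Sufficiency follows from (a) and Lemma 1.

Conversely, let $P_c$ charge the graph of an $L$-Lipschitz function, and take $\cot(\rho/2)>L$. Every finite subset $F$ of the graph belongs to both classes. Indeed, from any point of $\mathbb R^d$, either the upward or the downward closed cone meets the graph at most in its vertex. If that vertex is not in $F$, a slight shift gives an open cone that contains it and misses $F$. Now argue with $F_n$ as in (a). ∎

### 4.2. The exact rate

Put $\gamma_n=n^{-1/d}$ if $d\ge3$, and $\gamma_n=n^{-1/2}(\log n)^{3/4}$ if $d=2$. These rates are familiar from lower layers, which are monotone sets; see Dudley [7] and Shor [14]. In the plane we shall use two published results.

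**(LS)** (Leighton and Shor [9]; in this form, [15, Theorem 1.1].) Let $P$ be uniform on the unit square. With probability $1-O(1/n)$, there is a coupling of $\mathbb P_n$ and $P$ that moves no point farther than $C\gamma_n$.

**(UR)** (Shor [14]; Rhee and Talagrand [13].) Take two independent uniform samples of size $n$ in the unit square. Match as many points of the first as possible to distinct points of the second lying above and to the right of them. For large $n$, the expected number of unmatched points is at least $cn\gamma_n$.

**Theorem 3.** *(a) Let $\rho<\pi$ and $h>0$, and let $P$ have a bounded density with compact support. If $\mathcal A$ is either $\mathcal C_{\rho,h}$ or $\tilde{\mathcal C}_{\rho,h}$, then*
$$0<\liminf_n\frac{\Delta_n(\mathcal A)}{\gamma_n}\le\limsup_n\frac{\Delta_n(\mathcal A)}{\gamma_n}<\infty\qquad\text{a.s.}$$
*The lower bound holds for every $P$ that is not singular with respect to $\mu$.*

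*(b) Let $d\ge3$, let $P$ be uniform on $K$, and assume (3.1). If $d=3$, assume also that $\rho<\pi$ and $N\ge(\pi-\rho)^{-5}$. Then*
$$\mathbb E\Delta_n(\mathcal C_{\rho,h})\asymp\psi_\rho(N),\qquad\text{and, for }\rho\le\pi/2,\qquad\mathbb E\Delta_n(\tilde{\mathcal C}_{\rho,h})\asymp\tilde\psi_\rho(N).$$

To pass from uniform to general distributions, we use a comparison lemma. With independent random signs $\sigma_i$, let
$$\operatorname{Rad}_n(P)=\mathbb E\sup_{A\in\mathcal A}\Big|\sum_{i\le n}\sigma_i1_A(X_i)\Big|.$$

**Lemma 5.** *Let $\mathcal A$ be one of our classes. If $P$ is not singular and $P'$ has a bounded density with compact support, then $\sup_n\operatorname{Rad}_n(P')/\operatorname{Rad}_n(P)<\infty$.*

*Proof.* For a finite measure $\nu$, let $\Phi(\nu)$ be the analogous expectation for a Poisson process of intensity $\nu$. Then $\Phi$ is monotone, by Jensen's inequality, and subadditive. So is $n\mapsto\operatorname{Rad}_n(P)$. If $Z$ is Poisson with mean $n$, then $\Pr(Z\ge n)\ge1/2$ and $\mathbb E\lceil Z/n\rceil\le2$. Hence
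$$\tfrac12\operatorname{Rad}_n(P)\le\Phi(nP)\le2\operatorname{Rad}_n(P).$$

Let $\Pi$ be a Poisson process of intensity $n\mu$, with independent signs $\sigma_x$, and put
$$\|g\|=\mathbb E\sup_{A\in\mathcal A}\Big|\sum_{x\in\Pi}\sigma_xg(x)1_A(x)\Big|.$$
This seminorm is translation invariant, because $\mathcal A$ is.

Choose a compactly supported $g$ with $0\le g\le1$, $g\mu\le P$ and $b=\int g>0$. Keep each point $x\in\Pi$ with probability $g(x)$. Jensen's inequality then gives $\|g\|\le\Phi(ng\mu)\le\Phi(nP)$.

Let $B$ be a ball and $k$ an integer with $P'\le k1_B\mu$. For a sufficiently large ball $W$, the function $G=\int_Wg(\cdot-z)\,dz$ equals $b$ on $B$. Therefore
$$\Phi(nP')\le k\|1_B\|\le\frac kb\|G\|\le\frac{k\mu(W)}b\|g\|\le\frac{k\mu(W)}b\,\Phi(nP).\qquad∎$$

*Proof of Theorem 3.* (b) For the lower bounds, take the family of Proposition 1. Let $I$ index the sets $T_i$, $i\ge1$, that contain no sample point. Comparing $S_I$ with $S_\emptyset$ gives $2\Delta_n\ge\sum_{i\in I}\mu(T_i)$. Each index belongs to $I$ with probability at least $7/8$. So $\mathbb E\Delta_n$ is at least $7/16$ of the weight.

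For the upper bounds we use chaining. Take $M=1$ in (2.4), and let $t_j=2^{k-j}t_*$ for $0\le j\le k$, where $t_0\in(1/2,1]$. For each $A$, choose a covering bracket $(A_j^-,A_j^+)$ at each scale $t_j$. Then
$$(\mathbb P_n-P)(A)\le(\mathbb P_n-P)(A_k^+)+CV(t_*),\qquad 1_{A_k^+}=\sum_{j=0}^k\big(1_{A_j^+}-1_{A_{j-1}^+}\big),$$
where $A_{-1}^+=\emptyset$. The $j$th increment ranges over at most $e^{CH(t_j)}$ functions. These are bounded by one and have second moment at most $CV(t_j)$.

Treat $P-\mathbb P_n$ in the same way with the sets $A_j^-$. Bernstein's maximal inequality [16, Lemma 19.33] yields
$$\mathbb E\Delta_n\le CV(t_*)+C\sum_{j=0}^k\Big\{\rho^{-d}N^{-1/2}\sqrt{t_j^{2-d}\max(\delta,t_j)}+\frac{H(t_j)}n\Big\}.$$
If $d\ge4$, both series increase geometrically in $j$, and their last terms equal $V(t_*)$.

If $d=3$, the only exception consists of the terms of the first series with $t_j>\delta$. Since $N\ge c\delta^{-5}$, these contribute at most
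$$C\rho^{-3}N^{-1/2}\log(2/\delta)\le C\rho^{-3}\delta^{2/3}N^{-1/3}.$$
In both cases (2.4) gives the claim.

For $\tilde{\mathcal C}_{\rho,h}$, use $\tilde H$, $\tilde V$ and $\tilde t_*$ instead. Here $(\tilde H\tilde V)^{1/2}$ is proportional to $t^{1-d/2}$, so the series are geometric for all $d\ge3$.

(a) After a dilation we may take $h=1/20$. Symmetrization gives
$$\tfrac12\big(\operatorname{Rad}_n(P)-\sqrt n\big)\le n\,\mathbb E\Delta_n\le2\operatorname{Rad}_n(P).$$
By the bounded differences inequality and the Borel–Cantelli lemma, a.s. for large $n$,
$$|\Delta_n-\mathbb E\Delta_n|\le(\log n/n)^{1/2}=o(\gamma_n).$$
In view of Lemma 5, it suffices to prove each of the two bounds in expectation, for one uniform distribution of our choice. By Lemma 1, the upper bound is needed only for cone-convex sets.

For $d\ge3$, the upper bound follows from (b). The lower bound follows, for both classes, from Proposition 1 and the first paragraph of this proof.

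Let $d=2$, and let $P$ be uniform on $K$. On the event in (LS), Lemma 2 gives, for all $A\in\mathcal C_{\rho,h}$ and large $n$,
$$|\mathbb P_n(A)-P(A)|\le\mu\{x:\operatorname{dist}(x,\partial A\cap K)\le C\gamma_n\}\le C\rho^{-2}h^{-1}\gamma_n.$$

For the lower bound, let $\Gamma$ be the closure of $\Gamma_\rho(0,e_2)$. Let $P$ be uniform on a parallelogram with sides parallel to the edges of $\Gamma$. Apply (UR) after the affine map that sends $\Gamma$ to the positive quadrant.

By Hall's theorem, the number of unmatched points is the largest excess of the first sample over the second in a set $F+\Gamma$, with $F$ a subset of the first sample. If $F$ is nonempty, this set is the epigraph of a $\cot(\rho/2)$-Lipschitz function, so it belongs to both classes. Hence $2n\,\mathbb E\Delta_n\ge cn\gamma_n$. ∎

## 5. Estimation of cone-convex sets

### 5.1. A deviation inequality for the hulls

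**Theorem 4.** *Let $0<h\le1$, and let $P$ be a distribution on $K$ with density bounded by $M$. For every $n\ge1$ and $u>0$, with probability at least $1-e^{-u}$,*
$$P\big(\mathbb C_{\rho,h}(\aleph_n)^c\big)\le CM\psi_\rho(nMh^d)+u/n.$$
*The same holds for $\tilde{\mathbb C}_{\rho,h}(\aleph_n)$ with $\tilde\psi_\rho$ in place of $\psi_\rho$.*

*Proof.* We use the union bound of [8] and [4], together with Theorem 1. If $t_*>1$, the assertion is trivial. Otherwise take the brackets at scale $t_*$, and put $s=(CH(t_*)+u)/n$.

A fixed set $A^+$ with $P(A^+)<1-s$ contains the whole sample with probability at most $e^{-ns}$. So, with probability at least $1-e^{-u}$, every upper bracket containing $\aleph_n$ has mass at least $1-s$. This applies to the bracket that covers the hull. The complement of the hull therefore has mass at most $s+CMV(t_*)$, and (2.4) concludes the proof. The other hull is treated in the same way. ∎

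**Remark 2.** Suppose that the support $S$ of $P$ belongs to the class in question. Then the hull lies in $S$, and the left-hand side is its distance in $P$-measure from $S$. Integrating in $u$, or taking $u=2\log n$, shows that this distance is $O(n^{-1/d})$ both in mean and almost surely, for both hulls. No lower bound on the density, standardness or condition on the volume function is needed.

### 5.2. The minimax risk

For a class $\mathcal A$, define
$$\mathcal R_n(\mathcal A)=\inf_{\hat S}\ \sup\big\{\mathbb E_S\,\mu(\hat S\triangle S):\ S\in\mathcal A,\ S\subset K,\ \mu(S)\ge1/2\big\}.$$
Under $\mathbb E_S$ the sample is uniform on $S$, and the infimum is over all set estimators.

**Theorem 5.** *Assume (3.1).*

*(a) For every $\rho\in(0,\pi]$,*
$$\mathcal R_n(\mathcal C_{\rho,h})\asymp\frac{(\pi-\rho)^{1-1/d}}{\rho^d\,h\,n^{1/d}}+\frac1{\rho^d\,(nh^d)^{2/(d+1)}}.$$

*(b) If $\rho\le\pi/2$ or $d=2$,*
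$$\mathcal R_n(\tilde{\mathcal C}_{\rho,h})\asymp\frac{\rho^{1/d}}{\rho^d\,h\,n^{1/d}}.$$

*In each case the corresponding hull attains the stated order.*

*Proof.* The upper bounds follow by integrating Theorem 4 with $M=2$. Indeed, $\mu(S\setminus\hat S)\le P(\hat S^c)$, and $1/n$ is at most a constant times either rate.

For the lower bounds we apply Assouad's argument to the family of Proposition 1. If $i\notin I$, the uniform laws on $S_I$ and $S_{I\cup\{i\}}$ are at total variation distance at most $2\mu(T_i)\le1/(4n)$. Their $n$-fold products are thus at distance at most $1/4$.

Whatever $\hat S$ is, its losses inside $T_i$ under these two hypotheses add up to $\mu(T_i)$. The two expected losses inside $T_i$ therefore add up to at least $\frac34\mu(T_i)$. Averaging over $I$ and summing over $i$ shows that the maximal risk is at least $3/8$ of the weight. ∎

**Remark 3.** In (a), the Lipschitz rate gives way to the convex rate when $\pi-\rho$ is of order $(nh^d)^{-1/(d+1)}$. As $\rho\to0$, the two notions of cone-convexity differ in statistical difficulty by the unbounded factor $\rho^{-1/d}$. For $d\ge3$ and fixed $\rho\in(\pi/2,\pi)$, Proposition 1(b) still shows that $n^{-1/d}$ is the optimal rate over $\tilde{\mathcal C}_{\rho,h}$.

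### 5.3. Choosing the parameters from the data

Theorem 4 assumes nothing about the shape of the support, so it applies to many hulls at once. Let $n\ge2$. Let $\hat S$ be a hull $\mathbb C_{\rho,h}(\aleph_n)$ that minimizes
$$\mu(\mathbb C_{\rho,h}(\aleph_n))+2C_1\psi_\rho(nh^d)$$
over the grid $(\rho,h)=(i\pi/n,j/n)$, $1\le i,j\le n$. Here $C_1=C_1(d)$ is sufficiently large.

**Corollary 1.** *For all $\rho\in(0,\pi]$ and $h\in(0,1]$, and all $S\in\mathcal C_{\rho,h}$ with $S\subset K$ and $\mu(S)\ge1/2$,*
$$\mathbb E_S\,\mu(\hat S\triangle S)\le C\psi_\rho(nh^d).$$

*Proof.* Apply Theorem 4 with $u=3\log n$, noting that $\psi_\rho(nh^d)\ge\pi^{-d}n^{-2/(d+1)}$. With probability at least $1-1/n$, every hull on the grid misses a part of $S$ of volume at most $C_1\psi_\rho(nh^d)$, evaluated at its own parameters.

On this event,
$$\mu(\hat S\triangle S)=\mu(\hat S)-\mu(S)+2\mu(S\setminus\hat S)$$
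is at most the minimal value of the criterion minus $\mu(S)$. This is at most $2C_1\psi_{\rho'}(nh'^d)$ for any grid point with $S\in\mathcal C_{\rho',h'}$, because that hull lies in $S$. Off the event, the loss is at most one.

If $\rho<\pi/n$ or $N=nh^d<1$, then $\psi_\rho(N)\ge c$ and there is nothing to prove. Otherwise round $\rho$ and $h$ down to the grid. Each decreases by at most a factor of two, and $\pi-\rho$ increases by at most $\pi/n$. Since $n^{-1+1/d}N^{-1/d}\le N^{-2/(d+1)}$, the rate increases by at most a constant factor. ∎

## 6. Final remarks: Some open questions

*The sample size threshold.* Some lower bound on $N$ is needed in Theorem 5, since the risk is at most one while $\psi_\rho(N)$ exceeds one for $N\le c\rho^{-d^2}$. The exponential threshold in (3.1) comes from the scales used in Lemma 4. We do not know whether it can be made polynomial in $1/\rho$. The upper bounds of Theorem 4 need no threshold.

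*Wide cones and the hull by complement.* For $d\ge3$, our bounds on $\mathcal R_n(\tilde{\mathcal C}_{\rho,h})$ do not match uniformly as $\rho\to\pi$. The rim of a finite cone, and not only its vertex, can then shape the boundary.

*Uniform convergence in low dimensions.* For $d=2$, Theorem 3 gives the exact order in $n$ but not the sharp dependence on $\rho$. It also leaves out the endpoint $\rho=\pi$ when $d\le3$.

## Appendix

*Proof of Proposition 1.* **Step 1: Reduction to one cube.** Put $v=1/(8N)$. It suffices to construct switching families in $K^*$, for cones of height $3$, with mesh at most $v$ and the stated weights.

Indeed, shrink such a family by the factor $h/3$. Place at least $ch^{-d}$ copies of it in $[0,1]^{d-1}\times[3/4,1]$, at mutual distances greater than $4h$. Add the block $[0,1]^{d-1}\times[0,1/2]$ to $T_0$. A finite cone has diameter at most $2h$, so both classes are closed under finite unions of sets more than $4h$ apart. The resulting family has mesh at most $1/(8n)$, and its weight is at least $c$ times the original one.

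By (3.1), we may assume that $v$ is smaller than any constant depending only on $d$.

**Step 2: The case $\rho>\rho_0$.** A ball of radius $1/2$ has at least $cv^{-(d-1)/(d+1)}$ disjoint caps of volume $v$, cut off by open half-spaces. Removing any of them leaves a closed convex set. This gives a switching family for both classes, of weight at least $cv^{2/(d+1)}$. That suffices when $\pi-\rho\le v^{1/(d+1)}$.

Otherwise, put $\kappa=\cot(\rho/2)\asymp\pi-\rho$ and $\ell=(v/\kappa)^{1/d}\le Cv^{1/(d+1)}$. Let the points $z_i$ be the centers of at least $c\ell^{1-d}$ disjoint cubes of side $\ell$ in $[0,1]^{d-1}$. Take $T_0=[0,1]^{d-1}\times[0,1/2]$ and
$$T_i=\{(u,s):0<s-1/2\le\kappa(\ell/2-|u-z_i|)\}.$$
Every $S_I$ is the intersection of $K$ with the hypograph of a $\kappa$-Lipschitz function, so it belongs to both classes. Since $cv\le\mu(T_i)\le v$, the weight is at least $c\kappa^{1-1/d}v^{1/d}$.

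It remains, in this case, to obtain weight $cv^{1/2}$ for the class by complement when $d=2$. A finite cone is then a circular sector, and each straight side meets the arc at a right angle. Put $s=\sqrt v$. For each $z\in2s\mathbb Z\cap[0,1]$, place a sector with such a corner at $(z,-s)$, inside the quadrant $\{(x,y):y+s>|x-z|\}$.

The intersections of these sectors with the box $[-1,2]\times[-1,0]$ are disjoint and have areas between $cv$ and $v$. Removing any of them from the box leaves a set that is cone-convex by complement. The weight is at least $cs$.

**Step 3: The cone-convex class for $\rho\le\rho_0$.** Here $\psi_\rho(N)\asymp\rho^{-d}v^{1/d}$. Apply Lemma 4 with $D=c_1v^{1/d}/\rho$, where $c_1=c_1(d)$ is small. This is allowed by (3.1).

Fix a ball $B$, take its center as the origin, and write $\theta,\theta'$ for its two directions. Let $\nu_2,\dots,\nu_d$ be an orthonormal basis of $\theta^\perp$. Let $\nu_1$ be a unit vector in the span of $\theta$ and $\theta'$ that is orthogonal to $\theta'$. By Lemma 4(i), $|\det(\nu_1,\dots,\nu_d)|\ge c$.

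Put $\eta_1=\theta'$ and $\eta_i=\theta$ for $i\ge2$, so that $\nu_i\perp\eta_i$ for every $i$. With $\kappa=\cot(\rho/2)$ and $s=12D/\kappa\asymp\rho D$, define
$$G_i=\{x:2D+\langle x,\eta_i\rangle\le\kappa\operatorname{dist}(\langle x,\nu_i\rangle,s\mathbb Z)\},\qquad G=\bigcap_{i=1}^dG_i.$$
The hyperplanes $\langle x,\nu_i\rangle\in s\mathbb Z$ divide space into parallelepipeds of diameter at most $Cs$. After decreasing $\rho_0$ if necessary, those contained in $B$ cover the concentric ball of radius $D/2$. For each closed parallelepiped $\Lambda\subset B$, take $T=\Lambda\cap G$.

On $B$ we have $D\le2D+\langle x,\eta_i\rangle\le3D=\kappa s/4$. Thus $T$ is a compact subset of the interior of $\Lambda$, and it contains the concentric copy of $\Lambda$ of half the size. The sets $T$ are therefore disjoint and fill a fixed fraction of $B$. Each has volume at most $C(\rho D)^d\le v$.

At a point $x\in\partial T$, equality holds in the definition of some $G_i$. Since $G_i$ is the hypograph of a $\kappa$-Lipschitz function in the direction $\eta_i$, the cone $\Gamma_\rho(x,\eta_i)$ misses $G_i$. It thus misses all the sets $T$ in $B$. By Lemma 4(ii), it also misses all the other balls.

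Consequently every union of the sets $T$, taken over all balls, is cone-convex. With $T_0=\emptyset$, the weight is at least
$$c(\rho D)^{1-d}D^d=c\rho^{1-d}D\ge c\rho^{-d}v^{1/d}.$$

**Step 4: The class by complement for $\rho\le\rho_0$.** Now apply Lemma 4 with $D=c_1(v\rho^{1-d})^{1/d}$. In each ball $B$, consider the central $(d-1)$-dimensional disc of radius $D/2$ orthogonal to $\theta_B$. Choose at least $c\rho^{1-d}$ points $y_i$ in this disc at mutual distances at least $\rho D$. Put
$$\Gamma_i=\Gamma_\rho(y_i,\theta_B),\qquad T_i=\{x\in\Gamma_i:\langle x-y_i,\theta_B\rangle\le D/4\}.$$
The sets $T_i$ lie in $B$ and are disjoint. Their volumes are of order $\rho^{d-1}D^d$, hence at most $v$, and together they fill a fixed fraction of $B$.

Moreover, $T_i\cap\Gamma_j=\emptyset$ for $i\ne j$. Within one ball, this holds because $\Gamma_j\setminus T_j$ lies beyond the level $D/4$. For different balls it follows from Lemma 4(ii).

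Let $T_0=K^*\setminus\bigcup_i\Gamma_i$, the union being taken over all balls. Then
$$S_I^c=(K^*)^c\ \cup\ \bigcup_{i\notin I}\Gamma_i\ \cup\ \bigcup_{i\in I}(\Gamma_i\setminus T_i).$$
Each set on the right is a union of open infinite cones of opening $\rho$, and hence a union of finite ones. So $S_I$ is cone-convex by complement. The weight is at least
$$c\rho^{1-d}D\ge c\rho^{-d+1/d}v^{1/d}.$$
Finally, $\rho^{1/d}\psi_\rho(N)\asymp\tilde\psi_\rho(N)$ for $\rho\le\pi/2$ and $N\ge1$. This completes both parts of the proposition. ∎
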